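\documentclass[a4paper,11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\E}{\mathbb{E}}
\newcommand*{\Prob}{\mathbb{P}}

\title{An elementary proof of the $k\ln k$ bound for quasi-Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang, Long, Patel and Regts proved that $O(k\ln k)$ vertices force a graph or its complement to contain an induced subgraph with exactly $k$ vertices and minimum degree at least $\frac12(k-1)$. We give a short proof in which Hoeffding's inequality is the only quoted tool. We also observe that the order $k\ln k$ is best possible.
\end{abstract}

\section{Introduction}

Ramsey's theorem says that every large enough graph has $k$ vertices that form a clique in the graph or in its complement. The number of vertices needed is exponential in $k$. In 1983, Erd\H{o}s and Pach~\cite{ErPa83} asked what happens if each of the chosen vertices need only be joined to half of the others. This \emph{quasi-Ramsey problem} has a \emph{variable} form, where at least $k$ vertices are to be chosen, and a harder \emph{fixed} form, where exactly $k$ are to be chosen.

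Erd\H{o}s and Pach showed that $O(k\ln k)$ vertices suffice in the variable form, that $O(k^2)$ suffice in the fixed form, and that $\Omega(k\ln k/\ln\ln k)$ are necessary in both. Kang, Pach, Patel and Regts~\cite{KPPR} obtained the bound $O(k\ln k)$ in the fixed form with the degree requirement lowered by $2\sqrt{(k-1)\ln k}$. Kang, Long, Patel and Regts~\cite{KLPR} then removed this loss, settling a question from~\cite{ErPa83}. The purpose of this note is to give a simpler proof of their theorem, which we state with an explicit constant.

\begin{theorem}\label{thm:main}
Let $k\ge2$ be an integer and let $G$ be a graph with at least $37000\,k\ln k$ vertices. Then there is a set $S$ of exactly $k$ vertices such that $G[S]$ or $\overline{G}[S]$ has minimum degree at least $\frac12(k-1)$.
\end{theorem}

The proof in~\cite{KLPR} first finds $\ell\ge k$ vertices whose degrees exceed $\frac12(\ell-1)$ by a multiple of $\sqrt{\ell}$, using the Erd\H{o}s--Spencer theorem on the discrepancy of sets of bounded size~\cite{ErSp74}. It then passes to $k$ vertices using Spencer's six standard deviations theorem~\cite{Spe85}, the linear discrepancy theorem of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}, and a binary search.

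Two observations let us dispense with all four of these. First, since the whole graph has order $k\ln k$, a degree surplus of order $\sqrt{k\ln k}$ is available, however small $\ell$ turns out to be (Section~\ref{sec:aux}). Second, if the $k$-subset with the most edges does not already solve the problem, then deleting it costs none of this surplus (Section~\ref{sec:exact}). So we may assume that $\ell<2k$, and then a random $k$-subset works. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}, as well as the strengthening of it given in~\cite{KLPR}.

\section{A large dense set via a quadratic form}\label{sec:aux}

For a graph $G=(V,E)$, put $a_{uv}=1$ if $uv\in E$, put $a_{uv}=-1$ if $u,v$ are distinct and non-adjacent, and put $a_{vv}=0$. For $S\subseteq V$ and $v\in V$, write
\[
d_S(v):=\sum_{u\in S}a_{uv}\qquad\text{and}\qquad f(S):=\sum_{\{u,v\}\subseteq S}a_{uv}.
\]
Deleting a vertex $v$ from $S$ lowers $f(S)$ by $d_S(v)$, and passing to $\overline{G}$ changes the sign of both quantities. We call $S$ \emph{$t$-dense} if $d_S(v)\ge t$ for all $v\in S$. This says exactly that $G[S]$ has minimum degree at least $\frac12(|S|-1+t)$, so our goal is a $0$-dense set of size $k$ in $G$ or $\overline{G}$. We begin with the variable problem.

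\begin{theorem}\label{thm:variable}
Let $k\ge2$ be an integer and let $t\ge1$. If $G$ has at least $(48t)^2+100k\ln k$ vertices, then $G$ or $\overline{G}$ has a $t$-dense set of size at least $k$.
\end{theorem}

We repeatedly remove a set of large discrepancy and show that something decays geometrically. This plan is due to Erd\H{o}s and Pach and is also followed in~\cite{KLPR,KPR}; see~\cite{FMV} for a related argument. In~\cite{KLPR} the decay comes from comparing the removed sets four at a time. Here it comes from a single potential. For $W\subseteq V$ and $x\in\{-1,1\}^W$, let
\[
h_W(x):=\sum_{\{u,v\}\subseteq W}a_{uv}x_ux_v\qquad\text{and}\qquad q(W):=\max_x h_W(x)-\min_x h_W(x).
\]
Note that $q(W)$ is the same for $G$ and $\overline{G}$. The next lemma uses only standard devices. In particular, part (c) is the classical random-signs argument behind the $n^{3/2}$ lower bound on graph discrepancy (cf.~\cite{ErSp72}).

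\begin{lemma}\label{lem:q}
Let $W\subseteq V$ with $|W|\ge2$. Then
\begin{enumerate}
\item[(a)] $q(W\setminus X)\le q(W)-|f(X)|$ for every $X\subseteq W$;
\item[(b)] $|f(S)|\ge \frac18q(W)$ for some $S\subseteq W$;
\item[(c)] $q(W)\ge\frac13|W|^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X\subseteq W$ and $Y=W\setminus X$, then for all $x\in\{-1,1\}^X$ and $y\in\{-1,1\}^Y$,
\begin{equation}\label{eq:flip}
h_W(\pm x,y)=h_X(x)+h_Y(y)\pm\sum_{v\in Y}y_vZ_v,\qquad\text{where }Z_v:=\sum_{u\in X}a_{uv}x_u.
\end{equation}

(a) Averaging over the two signs in~\eqref{eq:flip} shows that $h_X(x)+h_Y(y)$ always lies between $\min h_W$ and $\max h_W$. Hence $q(X)+q(Y)\le q(W)$. Also $q(X)\ge|f(X)|$, because $h_X$ has mean zero and equals $f(X)$ at the all-ones vector.

(b) If $x$ is $1$ on $P$ and $-1$ on $W\setminus P$, then $h_W(x)=2f(P)+2f(W\setminus P)-f(W)$. So any two values of $h_W$ differ by at most $8\max_{S\subseteq W}|f(S)|$.

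(c) Take $y_v=\pm1$ with $y_vZ_v=|Z_v|$. The two signs in~\eqref{eq:flip} then give $q(W)\ge2\sum_{v\in Y}|Z_v|$ for every $x$. Let $X$ have size $m=\lfloor|W|/2\rfloor\ge|W|/3$ and choose $x$ uniformly at random. Then $\E Z_v^2=m$ and $\E Z_v^4\le3m^2$, so by H\"older's inequality
\[
\E|Z_v|\ge(\E Z_v^2)^{3/2}(\E Z_v^4)^{-1/2}\ge\sqrt{m/3}\ge\tfrac13\sqrt{|W|}.
\]
As $2|Y|\ge|W|$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variable}]
Suppose that neither $G$ nor $\overline{G}$ has such a set. Consider any $W\subseteq V$ with $|W|\ge(48t)^2$, so that $q(W)\ge16t|W|$ by (c). Take $S$ as in (b); by symmetry between $G$ and $\overline{G}$, say $f(S)\ge\frac18q(W)$. As long as $|S|\ge k$, the set $S$ is not $t$-dense, so we can delete a vertex from it and lower $f(S)$ by less than $t$. We end with a set $X\subseteq W$ such that $|X|<k$ and
\[
|f(X)|\ge\tfrac18q(W)-t|W|\ge\tfrac1{16}q(W).
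\]
By (a), we have $q(W\setminus X)\le\frac{15}{16}q(W)$. Since $|f(X)|\le\binom k2$, we also have $q(W)\le8k^2\le k^5$.

Start from $W=V$ and replace $W$ by $W\setminus X$ a total of $r=\lceil80\ln k\rceil\le100\ln k$ times. Each step removes fewer than $k$ vertices, so $|W|\ge(48t)^2$ throughout. The final set satisfies $q(W)\le e^{-r/16}k^5\le1$, which contradicts $q(W)\ge16t|W|$.
\end{proof}

\section{Exactly $k$ vertices via swapping and sampling}\label{sec:exact}

We now pass from the variable problem to the fixed one. Only the case $s=0$ of the following lemma is needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:exact}
Let $k\ge2$ and $s\ge0$ be integers. If $U\subseteq V$ has size at least $k$ and is $(4\sqrt{k\ln k}+s|U|/k)$-dense, then $U$ contains an $s$-dense set of size exactly $k$.
\end{lemma}

The proof combines random thinning, as in~\cite{KPPR}, with a one-sided version of the vertex swap in~\cite[Lemma~7]{KLPR} (see also~\cite{FMV}). We use Hoeffding's inequality in the following form.

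\begin{lemma}[Theorems~2 and~4 of~\cite{Hoe63}]\label{lem:hoeffding}
Let $Z$ be the sum of $m$ random variables with values in $[-c,c]$ that are either independent or drawn uniformly without replacement from a fixed list. Then $\Prob(Z\le\E Z-\lambda)\le\exp(-\lambda^2/(2mc^2))$ for all $\lambda>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
We use induction on $|U|$. Suppose first that $|U|<2k$, and let $S$ be a uniformly random $k$-subset of $U$. For each $v\in U$, the variable $d_S(v)$ is the sum of $k$ terms drawn without replacement from the list $(a_{uv})_{u\in U}$, and
\[
\E\, d_S(v)=\frac{k}{|U|}\,d_U(v)\ge2\sqrt{k\ln k}+s.
\]
Lemma~\ref{lem:hoeffding} gives $\Prob(d_S(v)<s)\le k^{-2}$. Since $|U|<2k\le k^2$, some choice of $S$ is $s$-dense.

Now suppose that $|U|\ge2k$, and let $S$ maximise $f$ among the $k$-subsets of $U$. If $S$ is $s$-dense we are done, so assume that $d_S(v)\le s-1$ for some $v\in S$. Replacing $v$ by any $u\in U\setminus S$ changes $f(S)$ by $d_S(u)-a_{uv}-d_S(v)$, and this change cannot be positive. Thus $d_S(u)\le d_S(v)+1\le s$, and so
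\[
d_{U\setminus S}(u)\ge d_U(u)-s\ge4\sqrt{k\ln k}+s|U\setminus S|/k\qquad\text{for all }u\in U\setminus S.
\]
As $|U\setminus S|\ge k$, the induction hypothesis applies to $U\setminus S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=4\sqrt{k\ln k}$, so that $(48t)^2+100k\ln k=36964\,k\ln k$. By Theorem~\ref{thm:variable}, $G$ or $\overline{G}$ has a $t$-dense set of size at least $k$. By Lemma~\ref{lem:exact} with $s=0$, this set contains a $0$-dense set of size exactly $k$.
\end{proof}

A positive value of $s$ recovers the stronger result~\cite[Theorem~8]{KLPR}.

\begin{theorem}\label{thm:stronger}
There are constants $D,D'>0$ with the following property. If $k\ge2$ and $G$ has at least $Dk\ln k$ vertices, then some $k$ vertices induce minimum degree at least $\frac12(k-1)+D'\sqrt{(k-1)/\ln k}$ in $G$ or in $\overline{G}$.
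\end{theorem}

\begin{proof}
Take $D\ge60000$ and $D'=10^{-6}$, and put $s=\lfloor10^{-5}\sqrt{k/\ln k}\rfloor$. Only finitely many $k$ have $s=0$. For these, Ramsey's theorem gives a $k$-clique in $G$ or $\overline{G}$ once $D$ is large enough. So assume that $s\ge1$.

Apply Theorem~\ref{thm:variable} with $t=5\sqrt{k\ln k}$ to any $\lceil60000\,k\ln k\rceil$ vertices of $G$. It gives a $t$-dense set $U$ in $G$ or $\overline{G}$ with $k\le|U|\le10^5k\ln k$. Since $s|U|/k\le\sqrt{k\ln k}$, Lemma~\ref{lem:exact} yields an $s$-dense set of size $k$. Its minimum degree is at least $\frac12(k-1)+\frac12s$, and $\frac12s\ge D'\sqrt{k/\ln k}$.
\end{proof}

\section{Concluding remarks}

We have made no effort to optimise the constant in Theorem~\ref{thm:main}. Erd\H{o}s and Pach asked whether the order $k\ln k$ is necessary, and this is recorded as open in~\cite{KLPR}. Although it plays no part in the proof above, we note that a modification of their weighted random graph shows that it is. The construction and the choice of indices below follow~\cite{ErPa83}, as presented in~\cite{KPPR}. The change is that the bias between two parts depends only on the later part, which allows the biases to decay at a constant rate.

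\begin{proposition}\label{prop:lower}
For all large $k$, there is a graph $G$ on $\lfloor k/4\rfloor\lfloor(\ln k)/6\rfloor$ vertices such that neither $G$ nor $\overline{G}$ has a $0$-dense set of size at least $k$.
\end{proposition}

\begin{proof}
Let $z=\lfloor(\ln k)/6\rfloor$, let $V$ be the union of disjoint sets $V_1,\dots,V_z$ of size $\lfloor k/4\rfloor$, and let $n=|V|$. Choose the signs $a_{uv}$ of the pairs independently, with mean $16^{-j}$ inside $V_j$ and mean $-16^{-j}$ between $V_i$ and $V_j$ for $i<j$. For $A,B\subseteq V$, the sum $\sum_{u\in A,v\in B}a_{uv}$ consists of at most $n^2/2$ independent terms in $[-2,2]$. By Lemma~\ref{lem:hoeffding}, it is within $4n^{3/2}$ of its mean except with probability at most $2e^{-4n}$. Fix a graph in which this holds for all $4^n$ pairs $(A,B)$.

Let $S\subseteq V$ with $|S|\ge k$, and write $x_i=|S\cap V_i|$. For each $j$ we have
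\[
\sum_{v\in S\cap V_j}d_S(v)=M_j+O(n^{3/2}),\qquad\text{where }M_j:=16^{-j}x_j\Bigl(x_j-\sum_{i<j}x_i-\sum_{i>j}16^{j-i}x_i\Bigr).
\]
As every $x_i$ is at most $k/4$, the parts $V_j$ with $\sum_{i<j}x_i\ge k/2$ together contain at least $k/4$ vertices of $S$. One of them has $x_j\ge k/(4z)$, and then $M_j\le-16^{-z}k^2/(16z)$.

Next choose $j$ to maximise $4^{-j}x_j$. Then $x_i\le4^{i-j}x_j$ for all $i$, so each of the two sums in $M_j$ is at most $x_j/3$. Hence $M_j\ge\frac13(4^{-j}x_j)^2\ge16^{-z}k^2/(3z^2)$.

Since $16^z\le k^{0.47}$ and $n\le k\ln k$, both of these values dominate the error term when $k$ is large. So $d_S$ takes both a negative and a positive value on $S$.
\end{proof}

Thus the fixed and the variable quasi-Ramsey numbers at density $\frac12$ are both $\Theta(k\ln k)$. It would be interesting to know whether they are asymptotically equal.

\end{document}
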